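\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,colonequals,url}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathsf A}
\newcommand{\Hs}{\mathsf H}
\newcommand{\Dm}{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep\bfseries Remark]}{\hfill$\square$\end{trivlist}}
\numberwithin{equation}{section}

\begin{document}
\title[Closed forms for binomial harmonic sums]{A classification of closed forms for binomial harmonic sums of Sun's type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the series $\sum_k\A_kP_kT^k$ that have closed forms as functions of $T$, where $\A_k$ is a Lie-irreducible hypergeometric term of order at least two and $P_k$ is any nested harmonic sum. Closed forms may involve all Liouvillian functions and all solutions of irreducible linear differential equations. With one exception, they all descend from the series of Frobenius. The exception is the zero-balanced Gauss equation, which has a further infinite family of identities in multiple polylogarithms, counted by Fibonacci numbers. For the polynomials in harmonic numbers studied by Z.-W.\ Sun and Y.\ Zhou, the classification reduces to an explicit finite list.
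\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $r\in\Z_{>0}$ and $\alpha\in\C\smallsetminus\Z_{\le0}$, put $\Hs_k^{(r)}(\alpha)\colonequals\sum_{j=0}^{k-1}(j+\alpha)^{-r}$. We omit $\alpha$ or $r$ when it equals $1$. Thus $\Hs_{mk}^{(r)}=m^{-r}\sum_{i=1}^m\Hs_k^{(r)}(i/m)$ are the ordinary harmonic numbers. Many conjectures of Z.-W.\ Sun \cite{Sun} concern the series
\begin{equation}\label{eq:Sun}
\sum_k\binom{2k}k^{\mathscr N}P_k\left(\frac T{4^{\mathscr N}}\right)^k
\end{equation}
and its relatives with $\binom{3k}k$, $\binom{4k}{2k}$ or $\binom{6k}{3k}$. Here $P_k$ is a polynomial in harmonic numbers, with coefficients rational in $k$.

When $|\mathscr N|\le1$, such series can be evaluated systematically by multiple polylogarithms \cite{KWY,ZhouMahler}. When $|\mathscr N|\geq2$, closed forms are scarce. Zhou \cite[Theorem 2.1 and Lemma 3.2]{Zhou} obtained them, for all $T$, with three weights $P_k$ in the case $\mathscr N=2$ and three in the case $\mathscr N=3$; see also Wei \cite{Wei}. He noted that the individual weights
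\begin{equation}\label{eq:four}
\Hs_k^2,\qquad\Hs_k^{(2)},\qquad\Hs_{2k}^2,\qquad\Hs_{2k}^{(2)}
\end{equation}
resisted evaluation for $\mathscr N=2$, even at $T=\frac12$ \cite[\S2.3.1]{Zhou}. In this paper we decide exactly which series have a closed form in $T$. We widen the question in three ways.

\begin{itemize}
\item The binomial factor is replaced by a hypergeometric term
\begin{equation}
\A_k\colonequals\prod_{i=1}^n\frac{(a_i)_k}{(b_i)_k},\qquad n\ge2,\quad a_i,b_i\in\C\smallsetminus\Z_{\le0},\quad a_i-b_j\notin\Z .
\end{equation}
\item The weight $P_k$ may be any \emph{nested sum}. This means a $\C(k)$-linear combination, considered for large $k$, of the sequences
\begin{equation}\label{eq:nested}
Z_k(r_1,\dots,r_d)\colonequals\sum_{k>j_1>\dots>j_d\ge k_0}r_1(j_1)\cdots r_d(j_d),\qquad r_i\in\C(k),\ d\ge0,
\end{equation}
where $k_0$ lies beyond all poles. Nested sums form a ring, which contains the harmonic numbers.
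\item Let $\mathcal L$ be a Liouvillian extension of $\C(T)$, that is, one built by finitely many algebraic extensions, integrals, and exponentials of integrals. Let $\mathcal R$ be generated over $\mathcal L$ by solutions of completely reducible linear differential equations with coefficients in $\mathcal L$, and by their derivatives. A function has a \emph{closed form} if, near some point, it is algebraic over such a field $\mathcal R$.
\end{itemize}
Closed forms therefore include all algebraic expressions in multiple polylogarithms, Legendre functions and irreducible $_pF_q$ functions, with arbitrary algebraic arguments. The definition does not allow a further integration of such expressions.

Write $\theta\colonequals T\,\mathrm d/\mathrm dT$, and let $V$ be the solution space of
\begin{equation}
\widehat L\colonequals\prod_{i=1}^n(\theta+b_i-1)-T\prod_{i=1}^n(\theta+a_i).
\end{equation}
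\emph{Throughout, we assume that $\A$ is Lie-irreducible}: the identity component of the Zariski closure of the monodromy group acts irreducibly on $V$. This holds unless the monodromy is imprimitive or finite modulo scalars \cite[Theorem 6.5]{BH}. It holds in particular if all the $a_i$, or all the $b_i$, coincide. Indeed, the identity component then contains a regular unipotent element, and it acts semisimply by Clifford's theorem. So \eqref{eq:Sun} is covered for every $|\mathscr N|\ge2$.

Shifting a parameter by an integer multiplies $\A_k$ by a rational function of $k$. We may therefore impose two normalizations. First, every integral $b_i$ equals $1$, and $e$ denotes the number of these. Second, if $n=2$ and $b_1+b_2-a_1-a_2\in\Z$, then $b_1+b_2-a_1-a_2=1$; in this case we call $\A$ \emph{zero-balanced}. The \emph{Frobenius series} $F_0,\dots,F_{e-1}$ are defined by
\begin{equation}\label{eq:Frob}
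\sum_{i<e}F_i(T)\varepsilon^i\equiv\sum_{k=0}^\infty T^k\prod_{i=1}^n\frac{(a_i+\varepsilon)_k}{(b_i+\varepsilon)_k}\pmod{\varepsilon^e}.
\end{equation}
Multiplied by $T^\varepsilon$, this expression is annihilated by $\widehat L$ modulo $\varepsilon^e$. Let $\mathscr S(\A)$ be the space of Laurent series whose $k$-th coefficient is $\A_kP_k$ for large $k$, with $P$ a nested sum. It is a module over $\Dm\colonequals\C[T,T^{-1}]\langle\theta\rangle$. The action of $\Dm$ merely shifts the summation index and multiplies the summand by polynomials in $k$.

In \S\ref{sec:Euler}, we treat zero-balanced terms, such as those of the Legendre functions $P_\nu(1-2T)={}_2F_1(-\nu,\nu+1;1;T)$. We show that $\mathscr S(\A)$ contains the product of any $F_i$ with
\begin{equation}
\Li_{\mathbf s}(T)\colonequals\sum_{k_1>\dots>k_d\ge1}\frac{T^{k_1}}{k_1^{s_1}\cdots k_d^{s_d}},\qquad\Li_\varnothing\colonequals1,
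\end{equation}
whenever the index $\mathbf s$ is \emph{sparse}, meaning that $s_2,\dots,s_d\ge2$. With $h_k^{(r)}\colonequals\Hs_{2k}^{(r)}-2^{-r}\Hs_k^{(r)}$, one instance is
\begin{equation}\label{eq:Li2}
\sum_{k=1}^\infty\binom{2k}k^2\left(\frac T{16}\right)^k\Bigg[2\sum_{j=1}^k\frac{h_j}j-2h_k^2+h_k^{(2)}\Bigg]=\frac{P_{-1/2}(1-2T)\Li_2(T)}4 .
\end{equation}

In \S\ref{sec:mono}, we prove our main result (Theorem \ref{thm:main}). Up to the action of $\Dm$ and to Laurent polynomials, these products and the Frobenius series are the only closed forms in $\mathscr S(\A)$.

In \S\ref{sec:Sun}, we return to polynomials in harmonic numbers. With constant coefficients, the weights that give \eqref{eq:Sun} a closed form make up a vector space of dimension
\begin{equation}
0\quad(\mathscr N\le-2),\qquad4\quad(\mathscr N=2),\qquad\mathscr N\quad(\mathscr N\ge3).
\end{equation}
So Zhou's list is complete for $\mathscr N=3$, and lacks exactly one member for $\mathscr N=2$. No nonzero combination of the weights \eqref{eq:four} has a closed form when $\mathscr N=2$.

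The proofs draw on several earlier ideas. We view recurrences and differential equations as two localizations of $\Dm$, and compare their orders through the singularity at $T=1$, following Loeser--Sabbah \cite{LS} and Katz \cite{Katz}. The sequences $\A_kP_k$ are d'Alembertian in the sense of Abramov--Petkov\v sek \cite{AP}. The closest Galois-theoretic results known to us concern parameter derivatives of $_2F_1$ at generic parameters \cite{BCD}, and algebraic dependence between holonomic functions \cite{RS}.

Our classification is one of identities in $T$. A series with no closed form may still take a simple value at an isolated argument, as in \cite{Au,SunZhou,Zhou}. We do not classify such values, which is a problem about periods. In particular, we prove nothing about the four numbers obtained from \eqref{eq:four} at $T=\frac12$.

\section{Euler transformations and Legendre--Sun series}\label{sec:Euler}

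In this section $\A$ is zero-balanced and $e\ge1$. To each sparse index attach the word $w_{\mathbf s}\colonequals X^{s_1-1}Y\cdots X^{s_d-1}Y$, with $w_\varnothing\colonequals\mathbf 1$. Let $\mathfrak M$ be the module of formal series in these words, with coefficients in $\C[\varepsilon]/(\varepsilon^e)$. The letters act on $\mathfrak M$ by left concatenation, subject to the rules $X\mathbf 1=0$ and $Y^2=0$. We give $X$, $Y$ and $\varepsilon$ degree $1$.

\begin{theorem}[Legendre--Sun series of all weights]\label{thm:Euler}
Put $\xi\colonequals X-\varepsilon$, and
\begin{equation}\label{eq:Pi}
\Pi_j\colonequals\prod_{i=1}^2\left(1-\frac\xi{j+b_i}\right)^{-1}\prod_{i=1}^2\left(1+\frac{Y-\xi}{j+a_i}\right),\qquad\mathbf p_k\colonequals\Pi_{k-1}\cdots\Pi_1\Pi_0\mathbf 1 .
\end{equation}
For $|T|<1$, we have the following identity in $\mathfrak M$:
\begin{equation}\label{eq:gen}
\sum_{k=0}^\infty\A_k\mathbf p_kT^k=\sum_{i<e}\ \sum_{\mathbf s\ \mathrm{sparse}}F_i(T)\Li_{\mathbf s}(T)\,\varepsilon^iw_{\mathbf s}.
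\end{equation}
In particular, $F_i\Li_{\mathbf s}\in\mathscr S(\A)$ for every $i<e$ and every sparse $\mathbf s$.
\end{theorem}

\begin{remark}
Take $(a_1,a_2;b_1,b_2)=(a,1-a;1,1)$, and set $\chi_k^{(r)}\colonequals\Hs_k^{(r)}(a)+\Hs_k^{(r)}(1-a)$. The coefficients of $\varepsilon$, $Y$ and $\varepsilon Y$ in \eqref{eq:gen} are
\begin{align}
\sum_k\A_k(\chi_k-2\Hs_k)T^k&=F_1(T),\label{eq:w1}\\
\sum_k\A_k\chi_kT^k&=-F_0(T)\log(1-T),\label{eq:w2}\\
\sum_k\A_k\big(\chi_k^2-2\chi_k\Hs_k-\chi_k^{(2)}\big)T^k&=-F_1(T)\log(1-T).\label{eq:w3}
\end{align}
The first two amount to the Frobenius--Zagier identities of \cite[Lemma 2.2]{Zhou}. For $a=\frac12$, these identities give $F_1(T)=P_{-1/2}(1-2T)\log\frac{16}T-\pi P_{-1/2}(2T-1)$, and the coefficient of $XY$ in \eqref{eq:gen} is \eqref{eq:Li2}. At $T=\frac12$, we obtain
\begin{align}
\sum_{k=1}^\infty\frac{\binom{2k}k^2}{2^{5k}}\big(2h_k^2-h_k\Hs_k-h_k^{(2)}\big)&=\frac{[\Gamma(\frac14)]^2}{16\pi\sqrt\pi}(5\log2-\pi)\log2,\\
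\sum_{k=1}^\infty\frac{\binom{2k}k^2}{2^{5k}}\Bigg(2\sum_{j=1}^k\frac{h_j}j-2h_k^2+h_k^{(2)}\Bigg)&=\frac{[\Gamma(\frac14)]^2}{96\pi\sqrt\pi}\big(\pi^2-6\log^22\big).
\end{align}
\end{remark}

\subsection{An Euler transformation with noncommuting exponents}
Euler's classical transformation describes the effect of multiplying a Gauss function by a power of $1-T$. In the next lemma the exponent at $T=1$ has square zero, but need not commute with the exponent at $T=0$. Write $\tau\colonequals T/(1-T)$.

\begin{lemma}[Noncommutative Euler transformation]\label{lm:Euler}
Let $X,Y$ be constant operators with $Y^2=0$. Suppose that $\theta\mathbf Z=(X+\tau Y)\mathbf Z$ and $\widehat Ly=0$. With $\vartheta\colonequals\theta-X$, the product $\Phi\colonequals y\mathbf Z$ satisfies
\begin{equation}\label{eq:ncE}
(\vartheta+b_1-1)(\vartheta+b_2-1)\Phi=T(\vartheta+Y+a_1)(\vartheta+Y+a_2)\Phi .
\end{equation}
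\end{lemma}

\begin{proof}
For an operator-valued function $\mathbf m$, we have $\vartheta(\mathbf m\mathbf Z)=(\theta\mathbf m+[\mathbf m,X]+\tau\mathbf mY)\mathbf Z$. Since $\theta\tau=\tau/(1-T)$ and $Y^2=0$, it follows that
\begin{align*}
\vartheta\Phi&=(\theta y+\tau yY)\mathbf Z,\\
\vartheta^2\Phi&=\Big(\theta^2y+2\tau(\theta y)Y+\frac\tau{1-T}yY+\tau y[Y,X]\Big)\mathbf Z .
\end{align*}
Put $\sigma\colonequals a_1+a_2$. As $\A$ is zero-balanced, $\widehat L=(1-T)\theta^2+(\sigma-1-\sigma T)\theta+c(T)$ for a scalar function $c$. Let $\widehat L_X$ be the same expression with $\vartheta$ in place of $\theta$. Using $\widehat Ly=0$ and $Y\vartheta\Phi=(\theta y)Y\mathbf Z$, we find
\[
\widehat L_X\Phi=T\big(2(\theta y)Y+\sigma yY+y[Y,X]\big)\mathbf Z=T\big(2Y\vartheta+\sigma Y+[Y,X]\big)\Phi .
\]
On the other hand, $\vartheta Y=Y\vartheta+[Y,X]$ gives
\[
(\vartheta+Y+a_1)(\vartheta+Y+a_2)-(\vartheta+a_1)(\vartheta+a_2)=2Y\vartheta+\sigma Y+[Y,X].
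\]
The last two displays prove \eqref{eq:ncE}.
\end{proof}

\subsection{Sparse polylogarithms}
\begin{proof}[Proof of Theorem \ref{thm:Euler}]
The derivative $\theta\Li_{s_1,\dots,s_d}$ equals $\Li_{s_1-1,s_2,\dots,s_d}$ if $s_1\ge2$, and $\tau\Li_{s_2,\dots,s_d}$ if $s_1=1$. Both operations preserve sparseness. Hence
\begin{equation}\label{eq:boldLi}
\mathbf Z\colonequals\sum_{\mathbf s\ \mathrm{sparse}}\Li_{\mathbf s}(T)\,w_{\mathbf s}\qquad\text{satisfies}\qquad\theta\mathbf Z=(X+\tau Y)\mathbf Z .
\end{equation}
Apply Lemma \ref{lm:Euler} over $\C[\varepsilon]/(\varepsilon^e)$, with $y=T^\varepsilon\sum_{i<e}F_i\varepsilon^i$. Write $\Phi=\sum_k\mathbf c_kT^{k+\varepsilon}$. Then $\mathbf c_0=\mathbf 1$, and \eqref{eq:ncE} becomes
\[
(k+b_1-\xi)(k+b_2-\xi)\mathbf c_{k+1}=(k+a_1+Y-\xi)(k+a_2+Y-\xi)\mathbf c_k .
\]
Thus $\mathbf c_k=\A_k\mathbf p_k$. Each homogeneous part of $\Pi_j$ is rational in $j$, and its part of degree $0$ is $1$. So every coordinate of $\mathbf p_k$ is a nested sum.
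\end{proof}

\section{Monodromy and closed forms}\label{sec:mono}

\begin{theorem}[Classification of closed forms]\label{thm:main}
A series $S\in\mathscr S(\A)$ has a closed form if and only if it lies in the $\Dm$-module $\mathcal B_0$ generated by the constant $1$ and
\begin{enumerate}
\item[(a)] the series $F_i$ with $i<e$, if $\A$ is not zero-balanced;
\item[(b)] the series $F_i\Li_{\mathbf s}$ with $i<e$ and $\mathbf s$ sparse, if $\A$ is zero-balanced.
\end{enumerate}
All these generators belong to $\mathscr S(\A)$.
\end{theorem}

\begin{remark}
If no $b_i$ is an integer, then only the Laurent polynomials have closed forms. This applies to every series \eqref{eq:Sun} with $\mathscr N\le-2$, whatever its harmonic weight.
\end{remark}

In \S\ref{subsec:van}, we show that the monodromy of $S$ around $T=1$ is as small as it can be. In \S\ref{subsec:Gal}, we show that a closed form splits the monodromy into a tensor product. The two constraints are combined in \S\ref{subsec:proof}.

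Fix a base point $T_0$ with $0<|T_0|<1$. Let $\gamma_0,\gamma_1$ be the usual loops around $0$ and $1$, reached inside the unit disc. Put $R\colonequals\C[T,T^{-1},(1-T)^{-1}]$. For $S\in\mathscr S(\A)$, let $M\colonequals\Dm S$, and let $W$ be the solution space at $T_0$ of the minimal differential equation of $S$ over $\C(T)$. The existence of this equation is part of the next lemma. A \emph{Kummer character} is the monodromy representation of some power $T^\alpha$.

\subsection{The singularity at $T=1$}\label{subsec:van}

\begin{lemma}[Monodromy of nested sums]\label{lm:van}
For every $S\in\mathscr S(\A)$, the following statements hold.
\begin{enumerate}
\item[(a)] The module $R\otimes M$ is a connection on $\mathbb P^1\smallsetminus\{0,1,\infty\}$ with regular singularities. Each composition factor of $W$ is $V$ or a Kummer character.
\item[(b)] If $V$ occurs $m$ times in $W$, then $\gamma_1-1$ has rank at most $m$ on $W$.
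\item[(c)] No nonzero quotient of $M$ is $(1-T)$-torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
For a $\Dm$-module $N$, write $\overline N\colonequals\C(\theta)\otimes_{\C[\theta]}N$. This is an exact functor to modules over $\mathcal E\colonequals\C(\theta)\langle T,T^{-1}\rangle$. If $N$ is finitely generated and $\overline N=0$, then each generator is killed by a product of factors $\theta-\alpha$. So $N$ has finite length, and its factors are the simple modules $T^\alpha\C[T,T^{-1}]$. We call such an $N$ a \emph{Kummer module}.

The ring $\mathcal E$ acts on germs of sequences at $k=+\infty$, with $\theta$ acting as $k$ and $T$ as the backward shift. The module $\overline M$ is generated by the germ of $\A_kP_k$. Since
\begin{equation}\label{eq:Delta}
Z_{k+1}(r_1,\dots,r_d)-Z_k(r_1,\dots,r_d)=r_1(k)Z_k(r_2,\dots,r_d),
\end{equation}
it has finite length $m$, and all its factors are isomorphic to $\C(k)\A\cong\mathcal E/\mathcal E\widehat L$.

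(a) Pull a composition series of $\overline M$ back to $M$. The ring $\Dm$ is Noetherian. So the first step of the resulting filtration is a Kummer module, and the other $m$ graded pieces are nonzero finitely generated submodules $N\subset\C(k)\A$. For each of them, the maps
\[
\Dm/\Dm\widehat L\longrightarrow\Dm\A\longleftarrow\Dm\A\cap N\longrightarrow N
\]
become isomorphisms over $\C(\theta)$. Their kernels and cokernels are therefore Kummer modules. Both $\Dm/\Dm\widehat L$ and Kummer modules become regular connections after tensoring with $R$, and this property passes to subquotients and extensions. This proves (a), and shows that $V$ occurs exactly $m$ times in $W$.

(b) Let $\mathcal O$ be the ring of holomorphic germs at $T=1$. Let $\widetilde{\mathcal O}$ consist of the finite sums of terms $f\cdot(1-T)^\lambda\log^j(1-T)$ with $f\in\mathcal O$, and put $\mathcal Q\colonequals\widetilde{\mathcal O}/\mathcal O$. Each operator $\theta-\alpha$ is surjective on both $\mathcal O$ and $\widetilde{\mathcal O}$, with the same kernel. So it is bijective on $\mathcal Q$, and $\mathcal Q$ is an $\mathcal E$-module. Hence
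\[
\dim\Hom_\Dm(M,\mathcal Q)=\dim\Hom_{\mathcal E}(\overline M,\mathcal Q)\le m\dim\ker\big(\widehat L|_{\mathcal Q}\big).
\]
By the index theorem \cite{Malgrange}, an operator of order $n$ whose leading coefficient has a zero of order $v$ has index $n-v$ on $\mathcal O$. For $\widehat L$ we have $v=1$, and the snake lemma gives
\[
\dim\ker\big(\widehat L|_{\mathcal Q}\big)\le n-\dim\ker\big(\widehat L|_{\mathcal O}\big)+\dim\operatorname{coker}\big(\widehat L|_{\mathcal O}\big)=1 .
\]
By regularity, $W=\Hom_\Dm(M,\widetilde{\mathcal O})$. The kernel of $W\to\Hom_\Dm(M,\mathcal Q)$ has codimension at most $m$. It consists of solutions that are holomorphic at $1$, and these are fixed by $\gamma_1$.

(c) A nonzero $(1-T)$-torsion module contains the simple module $\Dm/\Dm(1-T)$, whose localization is the difference module $\C(k)$. If this were a subquotient of $\overline M$, then $\C(k)\cong\C(k)\A$, and $\A_k$ would be rational in $k$. That is excluded by $a_i-b_j\notin\Z$.
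\end{proof}

\subsection{Closed forms and Galois groups}\label{subsec:Gal}

\begin{lemma}[Splitting]\label{lm:split}
If $S\in\mathscr S(\A)$ has a closed form, then
\begin{equation}\label{eq:split}
W\cong(V\otimes U)\oplus W'
\end{equation}
as monodromy representations. Here $U$ is unipotent, and $V$ does not occur in $W'$.
\end{lemma}

\begin{proof}
We use the Picard--Vessiot theory in \cite[Chapter 1]{vdPS}. Let $\mathcal L\subset\mathcal R$ be the fields that exhibit the closed form. Choose $T_0$ to be an ordinary point of all the equations involved, and work with meromorphic germs at $T_0$. After adjoining all solutions of the equations defining $\mathcal R$, we may assume that $\mathcal R/\mathcal L$ is a Picard--Vessiot extension. Its group is reductive, since it has a faithful completely reducible representation.

Let $E$ be the Picard--Vessiot field of $W\oplus V$ over $\C(T)$, with group $G$. For a differential field $\mathcal K\supset\C(T)$, write $G_{\mathcal K}\colonequals\Gal(E\mathcal K/\mathcal K)\subset G$. If $\mathcal K'/\mathcal K$ is finite, then $G_{\mathcal K'}$ has finite index in $G_{\mathcal K}$. If $\mathcal K'/\mathcal K$ is a Picard--Vessiot extension, then $G_{\mathcal K'}$ is normal in $G_{\mathcal K}$, and $G_{\mathcal K}/G_{\mathcal K'}$ is a quotient of $\Gal(\mathcal K'/\mathcal K)$.

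Let $G^\infty$ be the last term of the derived series of the identity component of $G$. It is connected, perfect, and normal in $G$. Each Liouvillian step is finite or has a commutative Galois group, so $G^\infty\subset G_{\mathcal L}$.

Let $N$ be the unipotent radical of $G^\infty$. It is connected, unipotent, and normal in $G$. As $G_{\mathcal L}/G_{\mathcal R}$ is reductive, we have $N\subset G_{\mathcal R}$. Since $S$ is algebraic over $\mathcal R$ and $N$ is connected, $N$ fixes $S$. The orbit $G\cdot S$ spans $W$, by the minimality of the equation of $S$. Hence $N$ acts trivially on $W$, and $W$ is a semisimple $G^\infty$-module.

By Lie-irreducibility, $G^\infty$ acts irreducibly on $V$, and $\dim V\ge2$. It acts trivially on Kummer characters. Thus Lemma \ref{lm:van}(a) gives the isotypic decomposition \eqref{eq:split}, where $U\colonequals\Hom_{G^\infty}(V,W)$ and $W'$ is the space of $G^\infty$-invariants. This decomposition is $G$-equivariant. A composition series of $W$ induces a filtration of $U$ whose nonzero quotients are $\Hom_{G^\infty}(V,V)=\C$, with trivial $G$-action. So $U$ is unipotent.
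\end{proof}

\subsection{Proof of the classification}\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The generators lie in $\mathscr S(\A)$, by \eqref{eq:Frob} and Theorem \ref{thm:Euler}. Each $F_i$ is a polynomial in $\log T$ and solutions of $\widehat L$. The operator $\widehat L$ stays irreducible over Liouvillian extensions, by the proof of Lemma \ref{lm:split}. Since polylogarithms are Liouvillian, every element of $\mathcal B_0$ has a closed form.

Conversely, suppose that $S$ has a closed form. Decompose $W$ as in \eqref{eq:split}, so that $\dim U=m$, and write $S=S_V+S'$ accordingly.

\emph{Step 1: the action of $\gamma_1$.} Let $\gamma_1$ act as $g$ on $V$ and as $u$ on $U$. The element $g$ satisfies $\rank(g-1)=1$ and $\det g=\exp\big(2\pi i\sum_i(b_i-a_i)\big)$ \cite[\S2]{BH}. Put $N_1\colonequals\log u$, which is nilpotent. If $\det g\ne1$, then $g$ is diagonalizable, and
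\[
\rank(g\otimes u-1)=m+(n-1)\rank N_1 .
\]
If $\det g=1$, then $g$ is a transvection. Taking logarithms, we get
\[
\rank(g\otimes u-1)=\rank\begin{pmatrix}N_1&1\\0&N_1\end{pmatrix}+(n-2)\rank N_1=m+\rank N_1^2+(n-2)\rank N_1 .
\]
Set $\kappa\colonequals2$ if $\A$ is zero-balanced, and $\kappa\colonequals1$ otherwise. Lemma \ref{lm:van}(b) now forces $N_1^\kappa=0$, and also forces $\gamma_1$ to act trivially on $W'$.

The loop $\gamma_0$ fixes $S$, so it fixes $S'$. Thus $S'$ is single-valued and of moderate growth, whence $S'\in R$.

\emph{Step 2: the unipotent factor.} Let $\mathbf L=\mathbf G(T)T^X$ be the solution of $\theta\mathbf L=(X+\tau Y)\mathbf L$ in $\C\langle\!\langle X,Y\rangle\!\rangle$, with $\mathbf G$ holomorphic at $0$ and $\mathbf G(0)=1$. Continuation along a loop $\gamma$ sends $\mathbf L$ to $\mathbf L\rho(\gamma)$. Here $\rho(\gamma_0)=e^{2\pi iX}$, and $\rho(\gamma_1)$ is conjugate to $e^{-2\pi iY}$ by a series with constant term $1$. Comparing linear terms, we see that $\rho$ identifies the completed group algebra of the fundamental group with $\C\langle\!\langle X,Y\rangle\!\rangle$; this is a case of Chen's theorem \cite{Chen}. So $U$ becomes a module over that ring, on which $\gamma$ acts as $\rho(\gamma)$ and $Y^\kappa$ acts as $0$.

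Let $\Lambda$ be the $\C$-span of the coefficients of $\mathbf L$ modulo the two-sided ideal $(Y^\kappa)$. Then $\theta\Lambda\subset R\Lambda$. If $\kappa=1$, we have $\Lambda=\C[\log T]$. If $\kappa=2$, the equation $\theta\mathbf G=[X,\mathbf G]+\tau Y\mathbf G$ shows that $\mathbf G$ is obtained from the series \eqref{eq:boldLi} by substituting $\operatorname{ad}X$ for $X$, and left multiplication by $Y$ for $Y$, and applying the result to $1$. So $\Lambda$ lies in the $\C[\log T]$-span of the sparse polylogarithms.

Let $\iota\colon V\otimes U\to W$ be the embedding from \eqref{eq:split}. Inverting the Wronskian matrix of $\widehat L$, we find unique germs $\phi_i(x)$, linear in $x\in U$, such that
\[
\iota(y\otimes x)=\sum_{i=0}^{n-1}\phi_i(x)\,\theta^iy\qquad\text{for all }y\in V .
\]
They continue holomorphically over $\mathbb P^1\smallsetminus\{0,1,\infty\}$, with moderate growth. By uniqueness, continuation along $\gamma$ turns $\phi_i(x)$ into $\phi_i(\gamma x)$. Thus the row vector $\phi_i\mathbf L^{-1}$ is single-valued, and has entries in $R$. Hence $\phi_i(x)\in R\Lambda$.

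\emph{Step 3: removal of poles at $T=1$.} Let $\mathcal B$ be the $\Dm$-module generated by $1$ and the products $y\ell$, where $y\in V$ and $\ell\in\Lambda$. The $\Dm$-module $R\mathcal B$ contains every product $(\theta^iy)\ell$, by induction on $i$ and the formula
\[
(\theta^{i+1}y)\ell=\theta\big((\theta^iy)\ell\big)-(\theta^iy)\,\theta\ell .
\]
So Steps 1 and 2 give $S\in R\mathcal B$. Then $M/(M\cap\mathcal B)$ is $(1-T)$-torsion, and it vanishes by Lemma \ref{lm:van}(c). Hence $S\in\mathcal B$.

\emph{Step 4: expansion at $T=0$.} Each element of $\mathcal B$ is uniquely a finite sum $\sum f_{\lambda,j}T^\lambda\log^jT$. Here the $f_{\lambda,j}$ are Laurent series, and $\lambda$ runs through fixed representatives of $\C/\Z$, including $0$. The sums for which all the $f_{0,j}$ lie in $\mathcal B_0$ form a $\Dm$-module.

For $y\in V$, the part with $\lambda=0$ is a $\C[\log T]$-combination of $F_0,\dots,F_{e-1}$. By the description of $\Lambda$ in Step 2, this $\Dm$-module therefore contains all the generators of $\mathcal B$. So it contains $S$. As $S$ is a Laurent series, $S=f_{0,0}\in\mathcal B_0$.
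\end{proof}

\section{Products of harmonic numbers and Sun's series}\label{sec:Sun}

Let $\mathscr H$ be the $\C$-algebra generated by the sequences $\Hs_k^{(r)}(\alpha)$ with $r\ge1$ and $0<\operatorname{Re}\alpha\le1$. The ring $\C(k)\mathscr H$ contains all the weights allowed in \eqref{eq:Sun}, including those with $\Hs^{(r)}_{mk-1}$.

\begin{theorem}[Closed forms of Sun's type]\label{thm:Sun}
Let $S\in\mathscr S(\A)$ have weight $P\in\C(k)\mathscr H$. Then $S$ has a closed form if and only if it lies in the $\Dm$-module generated by $1$, the series $F_i$ with $i<e$, and, when $\A$ is zero-balanced, the series $F_i\log(1-T)$ with $i<e$.
\end{theorem}

\begin{corollary}[Complete lists]\label{cor:list}
Let $0<a<1$ and $P\in\mathscr H$. For each term $\A_k$ in Table \ref{tab}, the series $\sum_k\A_kP_kT^k$ has a closed form if and only if $P$ is a $\C$-linear combination of the weights listed there.
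\end{corollary}

\begin{table}[h]
\caption{All weights in $\mathscr H$ with closed forms. Here $\chi_k^{(r)}=\Hs_k^{(r)}(a)+\Hs_k^{(r)}(1-a)$ and $c_k^{(r)}\colonequals\chi_k^{(r)}+\Hs_k^{(r)}(\frac12)-3\Hs_k^{(r)}$.}\label{tab}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{l|l}\hline\hline
$\A_k$&Basis of weights\\\hline
$(a)_k(1-a)_k/k!^2$&$1,\quad\Hs_k,\quad\chi_k,\quad\chi_k^2-2\chi_k\Hs_k-\chi_k^{(2)}$\\
$(\frac12)_k(a)_k(1-a)_k/k!^3$&$1,\quad c_k,\quad c_k^2-c_k^{(2)}$\\
$[(\frac12)_k/k!]^{\mathscr N}$, $\mathscr N\ge3$&$\dfrac1{\A_k}\dfrac{\partial^i}{\partial\varepsilon^i}\bigg|_{\varepsilon=0}\bigg[\dfrac{(\frac12+\varepsilon)_k}{(1+\varepsilon)_k}\bigg]^{\mathscr N},\quad0\le i<\mathscr N$\\
Reciprocals of the above&None\\\hline\hline
\end{tabular}
\end{table}

\begin{remark}
For $a\in\{\frac12,\frac13,\frac14,\frac16\}$, the first two rows are the quadratic and cubic binomial families of \cite{Zhou}. The second row consists precisely of the weights behind the Ramanujan--Sun series of \cite[\S3]{Zhou}. For $a=\frac12$, the last weight in the first row is
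\[
8\big(2h_k^2-h_k\Hs_k-h_k^{(2)}\big)=16\Hs_{2k}^2-24\Hs_k\Hs_{2k}+8\Hs_k^2-8\Hs_{2k}^{(2)}+2\Hs_k^{(2)} .
\]
It involves $\Hs_k\Hs_{2k}$. By the independence proved below, no nonzero combination of the weights \eqref{eq:four} lies in the span of the first row.
\end{remark}

\subsection{Symbols of nested sums}
Let $\Delta$ be the forward difference, and put $\mathscr R\colonequals\C(k)/\Delta\C(k)$. Partial fractions show that the classes of $(k+\alpha)^{-r}$, with $r\ge1$ and $0<\operatorname{Re}\alpha\le1$, form a basis of $\mathscr R$. Let $\mathscr Z_d$ be the $\C(k)$-span of the sums \eqref{eq:nested} of depth at most $d$, with $\mathscr Z_{-1}\colonequals0$. The next lemma is a familiar independence property (cf.\ \cite{AS}); we include its proof.

\begin{lemma}[Symbols]\label{lm:symb}
The rule $f\otimes[r_1]\otimes\dots\otimes[r_d]\mapsto fZ(r_1,\dots,r_d)$ defines an isomorphism $\C(k)\otimes\mathscr R^{\otimes d}\to\mathscr Z_d/\mathscr Z_{d-1}$.
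\end{lemma}

\begin{proof}
If some $r_i$ is a difference, then the sum over $j_i$ telescopes and the depth drops. A change of $k_0$ also contributes only terms of lower depth. So the map is well defined and onto.

We prove injectivity by induction on $d$, the case $d=0$ being clear. Fix representatives of a basis of $\mathscr R$. Take a shortest nontrivial relation $\sum_wf_wZ(w)\in\mathscr Z_{d-1}$, over words $w$ of length $d$ in these representatives, scaled so that one $f_w$ equals $1$. Applying $\Delta$ and using \eqref{eq:Delta} gives a shorter relation. So all the $f_w$ are constants.

Now write $\sum_wf_wZ(w)\equiv\sum_{w'}g_{w'}Z(w')$ modulo $\mathscr Z_{d-2}$, where $w'$ has length $d-1$. Apply $\Delta$ again. By the induction hypothesis, $\sum_rf_{rw'}\,r=\Delta g_{w'}$ for each $w'$. Hence all the $f_w$ vanish, a contradiction.
\end{proof}

We call the tensor attached to an element of $\mathscr Z_d$ its \emph{symbol}. A product of $d$ sums of depth one has symbol equal to the symmetrization of their classes. It follows that the generators of $\mathscr H$ are algebraically independent over $\C(k)$, so that $\C(k)\mathscr H=\C(k)\otimes\mathscr H$. It also follows that every element of $\C(k)\mathscr H\cap\mathscr Z_d$ has a symmetric symbol.

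\subsection{Symmetric symbols}

\begin{proof}[Proof of Theorem \ref{thm:Sun}]
In view of Theorem \ref{thm:main}, we need only consider a series $S\in\mathcal B_0$, with $\A$ zero-balanced and $e\ge1$. The $\C(k)$-span of the coordinates of $\A_k\mathbf p_k$ is stable under shifts. So Theorem \ref{thm:Euler} gives $P_k=\lambda(\mathbf p_k)$, for a $\C(k)$-valued linear functional $\lambda$ on $\mathfrak M$ that vanishes in all large degrees. Let $\lambda_d$ be its nonzero homogeneous part of highest degree.

The part of $\Pi_j$ of degree one is $v(j)\xi+u(j)\eta$, where
\[
\eta\colonequals Y-\xi,\qquad u(j)\colonequals\frac1{j+a_1}+\frac1{j+a_2},\qquad v(j)\colonequals\frac1{j+b_1}+\frac1{j+b_2}.
\]
The classes $[u]$ and $[v]$ are linearly independent in $\mathscr R$, since $a_i-b_j\notin\Z$. The parts of $\Pi_j$ of higher degree contribute only sums of smaller depth. Thus $P\in\mathscr Z_d$, and its symbol is
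\begin{equation}\label{eq:symbol}
\sum_\omega\lambda_d(\omega\mathbf 1)\otimes[\omega].
\end{equation}
Here $\omega$ runs through the words of length $d$ in $\xi$ and $\eta$. The tensor $[\omega]$ is obtained by replacing $\xi$ with $[v]$ and $\eta$ with $[u]$.

This symbol is symmetric, because $P\in\C(k)\mathscr H$. Hence $\lambda_d$ vanishes on the span $\mathfrak M'$ of all the elements $\omega[\xi,\eta]\omega'\mathbf 1$. That span is stable under $\xi$ and $Y$. It is stable under $\varepsilon$, since $\xi\mathbf 1=-\varepsilon\mathbf 1$, and therefore also under $X$. It contains $[\xi,\eta]\mathbf 1=XY\mathbf 1$. Every word $w_{\mathbf s}$ of degree at least $2$ ends in $XY$, so $\mathfrak M'$ contains all these words and their multiples by powers of $\varepsilon$.

Thus $\lambda_d$ is a combination of the coefficient functionals of $\varepsilon^i\mathbf 1$ and $\varepsilon^iY\mathbf 1$. Their values on $\mathbf p_k$ are the coefficients of the commutative product
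\[
\prod_{j=0}^{k-1}\prod_{i=1}^2\left(1+\frac{Y+\varepsilon}{j+a_i}\right)\left(1+\frac\varepsilon{j+b_i}\right)^{-1}\pmod{\varepsilon^e,\ Y^2},
\]
and these lie in $\C(k)\mathscr H$. We may therefore subtract $\lambda_d$ from $\lambda$ and repeat the argument. In the end, $P$ is a $\C(k)$-combination of the weights of $F_i$ and $F_i\Li_1$.

Let $\mathcal B'$ be the module in the statement of the theorem. We have shown that $q(\theta)S\in\mathcal B'$ for some nonzero polynomial $q$. So $(\mathcal B'+\Dm S)/\mathcal B'$ is a Kummer module, and it is a subquotient of $\mathcal B_0/\C[T,T^{-1}]$. But the branches of each $F_i\Li_{\mathbf s}$ span a subquotient of some $V\otimes U$, with $U$ unipotent. So over $\C(T)$, every composition factor of $\mathcal B_0/\C[T,T^{-1}]$ has rank $2$. The Kummer module must therefore vanish, and $S\in\mathcal B'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
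By \eqref{eq:Frob} and \eqref{eq:w1}--\eqref{eq:w3}, each row of Table \ref{tab} spans the weights of the generators in Theorem \ref{thm:Sun}. The last row has $e=0$. The listed weights lie in $\mathscr H$, are linearly independent, and have a shift-stable span over $\C(k)$. So if the series has a closed form, then $P$ is a $\C(k)$-combination of them. Since $P\in\mathscr H$ and $\C(k)\mathscr H=\C(k)\otimes\mathscr H$, the coefficients are constant. The converse is part of Theorem \ref{thm:Sun}.
\end{proof}

\begin{remark}
The elements $\omega\mathbf 1$ span $\mathfrak M$ in each degree, again because $\xi\mathbf 1=-\varepsilon\mathbf 1$. So the symbol \eqref{eq:symbol} is nonzero whenever $\lambda_d\ne0$, and the weights in Theorem \ref{thm:Euler} are linearly independent over $\C(k)$. For the Legendre functions, the numbers of these weights in degrees $0,1,2,\dots$ are $1,2,2,3,5,8,13,\dots$, which are Fibonacci numbers. By Theorem \ref{thm:Sun}, only a four-dimensional subspace of this infinite family consists of polynomials in harmonic numbers.
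\end{remark}

\end{document}
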